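\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\PP{{\mathbf P}}
\def\cI{\mathcal{I}}
\def\cA{\mathcal{A}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title[Multiplier ideals and monodromy of large order]
{Multiplier ideals of hyperplane arrangements and monodromy of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

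\subjclass{Primary 32S22; Secondary 14F18, 32S55, 52C35}
\keywords{Multiplier ideals, hyperplane arrangements, Milnor fibers,
vanishing theorems, incidence geometry}

\begin{abstract}
We show that if a logarithmic $q$-form on the Milnor fiber of a hyperplane
arrangement has a monodromy eigenvalue of large order, then all but boundedly
many hyperplanes pass through one of a few flats $W_j$, with
$\sum_j({\rm codim}\,W_j-1)\leq q$. The bounds depend only on $q$. For all other
arrangements, and exponents with large denominator, this extends Nadel
vanishing to the critical degree. The proof uses the Szemer\'edi--Trotter theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f$ be a form of degree $d$ in $n$ variables, and let $\cI(f^{\lambda})$ be
its multiplier ideal of exponent $\lambda$ on $\PP^{n-1}$. By Nadel's theorem, the
higher cohomology of $\cI(f^{\lambda})\otimes\cO(k)$ vanishes for
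$k>\lambda d-n$ (see \cite{Laz}). When $\lambda d$ is an integer, the cohomology in
the critical degree $k=\lambda d-n$ can be nonzero, and it has a topological
meaning: it computes an extreme Hodge piece of a monodromy eigenspace of the
Milnor fiber of $f$. This goes back to Zariski, and to Esnault \cite{Esn} for
arbitrary plane curves.

When $f$ defines a hyperplane arrangement, the ideals $\cI(f^{\lambda})$ were
computed by Musta\c{t}\v{a} \cite{Mus}. Answering a question raised there, Budur
and Saito \cite{BS} showed that the jumping coefficients and the spectrum depend
only on the intersection lattice. The spectrum, however, records only Euler
characteristics, and it is an old problem to decide which eigenvalues occur below
the top cohomological degree. Local considerations show that the order of such an
eigenvalue divides the multiplicities of suitable flats (see \cite{Lib} and
\cite{CDO}), but these multiplicities can be arbitrarily large.

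For the first cohomology group of an arrangement of rank at least three, Papadima
and Suciu \cite{PS} predicted that no eigenvalue has prime power order $\geq 5$.
Xie, Yu and Zheng \cite{XYZ} recently proved that all orders are at most $5$,
using the Hodge index theorem and Hirzebruch's inequality for line arrangements.
We are not aware of any bound in higher degree that is independent of the
multiplicities. In this paper we prove such a bound in every degree, for the two
extreme Hodge pieces, and we describe the shape of the arrangements for which it fails.

Let $\cA$ be a central arrangement of distinct hyperplanes $H_1,\ldots,H_d$ in
$V\simeq\CC^n$, with equations $h_i$, and put $f=\prod_ih_i$. A \emph{flat} is an
intersection $W\neq V$ of some of the $H_i$. We write $r(W)$ for its codimension
and $s(W)$ for the number of $H_i$ containing it. The rank of $\cA$ is
$r(\bigcap_iH_i)$, and a \emph{pencil} is an arrangement of rank two. In this
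notation, the main result of \cite{Mus} says that $\cI(f^{\lambda})$ is the sheaf
on $\PP(V)$ associated to the ideal
$$\bigcap_WI_W^{\lfloor\lambda s(W)\rfloor-r(W)+1}.$$
The Milnor fiber is $F_f=(f=1)\subset V$, and the monodromy is multiplication by
$e^{2\pi i/d}$. We denote by $H^q(F_f)_{\zeta}$ the $\zeta$-eigenspace in
$H^q(F_f,\CC)$ and by $F$ the Hodge filtration. Thus $\Gr_F^qH^q(F_f)$ is the space
of logarithmic $q$-forms on $F_f$.

We say that $\cA$ is \emph{$(q,c)$-degenerate} if there are flats $W_1,\ldots,W_t$
of codimension at least two, where $t\geq 0$, such that
\begin{equation}\label{degenerate}
\sum_{j=1}^t\bigl(r(W_j)-1\bigr)\leq q
\end{equation}
and such that all but at most $c$ of the hyperplanes contain one of the $W_j$.
Our main theorem is the following.

\begin{theorem}\label{main}
For every $q\geq 1$ there is an integer $c=c(q)$, independent of $n$ and $d$, with
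the following property. If $\cA$ is not $(q,c)$-degenerate and if $\zeta$ is a root
of unity of order $>c$, then
$$\Gr_F^0H^q(F_f)_{\zeta}=\Gr_F^qH^q(F_f)_{\zeta}=0.$$
\end{theorem}

In terms of multiplier ideals, this gains one degree over Nadel's theorem.

\begin{corollary}\label{nadel}
Let $c=c(q)$ and suppose that $\cA$ is not $(q,c)$-degenerate. If $\lambda>0$ is a
rational number with denominator $>c$ such that $\lambda d\in\ZZ$, then
$$H^{n-1-q}\bigl(\PP(V),\cI(f^{\lambda})\otimes\cO(\lambda d-n)\bigr)=0.$$
\end{corollary}

Apart from the value of $c(q)$, the form of Theorem~\ref{main} is forced. We will
see in examples that the bound in (\ref{degenerate}) cannot be lowered, that
exceptional hyperplanes have to be allowed, and that the statement is false for the
intermediate Hodge pieces. For $q=2$ we can list the exceptions exactly, and we get
a statement about the whole cohomology group.

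\begin{theorem}\label{two}
There is an absolute constant $c$ with the following property. Suppose that $\cA$
has rank at least four and is not a union of two pencils. Then every eigenvector of
the monodromy in $H^2(F_f,\CC)$ whose eigenvalue has order $>c$ is a linear
combination of classes of divisors on $F_f$.
\end{theorem}

Both results are special cases of a vanishing theorem for arbitrary characters of
finite order, in which non-resonance has to be checked only at flats of bounded
multiplicity (Theorem~\ref{general}). We do not compute the constants. In
particular, for $q=1$ our bound on the order is weaker than that of \cite{XYZ}, and
we do not decide whether the order five occurs.

As in \cite{XYZ}, the aim is to show that the non-resonant part of the boundary on
a log resolution is big. If it is not, we obtain by duality a system of weights on
the resonant flats. In the first section we prove a theorem of Sylvester--Gallai
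type for such weights, which takes the place of Hirzebruch's inequality. The
results above are deduced in the second section. The last section contains two
consequences and the examples.

\section{Weights on linear subspaces}

Let $Q$ be a finite dimensional complex vector space. A \emph{configuration} in $Q$
is a finite set $E$ of nonzero, pairwise non-proportional vectors. For a subspace
$P\subseteq Q$ we put $|P|=\#(P\cap E)$. If $g\in\Sym(Q)$ is nonzero, then $\ord_P(g)$
is the largest $m$ such that $g$ lies in the $m$th power of the ideal generated by
$P$. Note that $\ord_P$ is a valuation, and that $\ord_{P'}\leq\ord_P$ if $P'\subseteq P$.

A \emph{weight of degree} $\epsilon\geq 0$ for $(Q,E)$ is a finitely supported function
$\nu$ from the set of subspaces $0\neq P\subsetneq Q$ to $\RR_{\geq 0}$ such that
\begin{align}
\sum_P\nu(P)\ord_P(g)&\leq\epsilon\deg(g)
&&\text{for every homogeneous $0\neq g\in\Sym(Q)$},\label{W1}\\
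\sum_{P\ni e}\nu(P)&=\epsilon&&\text{for every $e\in E$}.\label{W2}
\end{align}
We regard $\nu$ as a measure and denote its total mass by $\|\nu\|$. Summing
(\ref{W2}) over $E$ gives
\begin{equation}\label{count}
\sum_P\nu(P)\,|P|=\epsilon\cdot\#E.
\end{equation}
For $e,e'\in E$ we put
$$\rho(e,e')=\nu\{P\mid e\in P,\ e'\notin P\}=\epsilon-\nu\{P\mid e,e'\in P\}.$$

A weight for $(Q,E)$ is also a weight for $(Q,E_0)$ whenever $E_0\subseteq E$.
Moreover, weights can be restricted to a subspace $0\neq Q'\subsetneq Q$. For
$0\neq P'\subsetneq Q'$ put
$$\nu'(P')=\nu\{P\mid P\cap Q'=P'\},\qquad
\epsilon'=\epsilon-\nu\{P\mid P\supseteq Q'\}.$$
If $g\in\Sym(Q')$ is homogeneous, then $\ord_P(g)\geq\ord_{P\cap Q'}(g)$, and
$\ord_P(g)=\deg(g)$ for $P\supseteq Q'$. It follows that $0\leq\epsilon'\leq\epsilon$,
that $\nu'$ is a weight of degree $\epsilon'$ for $(Q',E\cap Q')$, and that
$\|\nu'\|\leq\|\nu\|$.

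The goal of this section is the following result.

\begin{theorem}\label{SG}
For every $r\geq 2$ there is an integer $c\geq 1$ with the following property. Let
$\dim Q=r$ and let $\nu$ be a weight of degree $1$ for $(Q,E)$ such that $|P|>c$
whenever $\nu(P)>0$. Then there are subspaces $Q_1,\ldots,Q_t$ of dimension at least
two, spanned by elements of $E$, such that $\sum_j(\dim Q_j-1)\leq r-2$ and such that
$\bigcup_jQ_j$ contains all but at most $c$ elements of $E$.
\end{theorem}

We will use the Szemer\'edi--Trotter theorem over $\CC$, due to T\'oth \cite{Tot} and
Zahl \cite{Zah}, in the following form. There is an absolute constant $c_0$ such that,
given at most $N$ points in a complex projective space and $j\geq 2$, the number of
lines containing at least $j$ of them is at most
\begin{equation}\label{ST}
c_0\left(\frac{N^2}{j^3}+\frac{N}{j}\right).
\end{equation}
(One reduces to the plane by a general projection.) Our first lemma is in the spirit
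of the theorems of Beck \cite{Bec} and of Elekes and T\'oth \cite{ET}.

\begin{lemma}\label{tuples}
Given $t\geq 1$ and $\delta>0$, there are $k\geq 1$ and $\gamma>0$ with the following
property. For every configuration $E$ of $N$ vectors, there are at most $\delta N^t$
linearly independent tuples in $E^t$ whose span $P$ satisfies $k\leq|P|\leq\gamma N$.
\end{lemma}

\begin{proof}
For $t=1$ we take $k=2$. Let $t\geq 2$, and let $k_1,\gamma_1$ be given by induction
for $t-1$ and $\delta/4$. We will choose $k>k_1$ and $\gamma\leq\gamma_1$. Consider the
tuples $(e_1,\ldots,e_t)$ to be counted, and write $B=\langle e_1,\ldots,e_{t-2}\rangle$.
By induction, at most $\delta N^t/2$ of them have $|B+\langle e_{t-1}\rangle|\geq k_1$ or
$|B+\langle e_t\rangle|\geq k_1$. We discard these.

Fix $e_1,\ldots,e_{t-2}$. Let $Y$ be the image of $E\setminus B$ in $\PP(Q/B)$, and let
$\mu(y)$ be the number of elements mapping to $y$, so that $\sum_y\mu(y)\leq N$. A
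remaining tuple determines an ordered pair of distinct points of $Y$, and each pair
arises from at most $k_1^2$ tuples. Since $|B|<k_1$, the line $\ell$ joining such a
pair satisfies
$$\sum_{y\in\ell}\mu(y)\geq k-k_1\quad\text{and}\quad\#(\ell\cap Y)\leq\gamma N.$$

Let $j_0\geq 2$. Summing (\ref{ST}) over the values $j=2^aj_0\leq\gamma N$, we see that
the number of pairs with $\#(\ell\cap Y)\geq j_0$ is at most
$$\sum_j4j^2c_0\left(\frac{N^2}{j^3}+\frac Nj\right)\leq 8c_0\left(\frac1{j_0}+\gamma\right)N^2.$$
If $\#(\ell\cap Y)<j_0$, then $\ell$ contains a point $z$ with $\mu(z)\geq(k-k_1)/j_0$.
There are at most $Nj_0/(k-k_1)$ such points. For each of them, the lines through $z$
with fewer than $j_0$ points carry at most $j_0N$ ordered pairs. Hence the number of
remaining tuples is at most
$$k_1^2\left(\frac{8c_0}{j_0}+8c_0\gamma+\frac{j_0^2}{k-k_1}\right)N^t.$$
This is at most $\delta N^t/2$ if we take $j_0$ large, $\gamma$ small, and then $k$ large.
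\end{proof}

By means of an auxiliary polynomial, we now deduce that subspaces of intermediate size
contribute little to the sum (\ref{count}).

\begin{lemma}\label{middle}
Given $r$ and $\delta>0$, there are $k\geq 1$ and $\gamma>0$ with the following property.
If $\dim Q\leq r$, $\#E=N$, and $\nu$ is a weight of degree $1$ for $(Q,E)$, then
$$\sum_{k\leq|P|\leq\gamma N}\nu(P)\,|P|\leq\delta N.$$
\end{lemma}

\begin{proof}
Since we may increase $k$ and decrease $\gamma$, it is enough to treat the case
$\dim Q=r$. Put $\delta'=2^{-r}\delta$ and choose $\delta''>0$ such that
$$\delta''\sum_{t=1}^{r-1}(2/\delta')^t<\frac{1}{(r-1)!}.$$
Choose $k$ and $\gamma$ such that the conclusion of Lemma~\ref{tuples} holds with the
constants $\delta''$, $2^{-r}k$ and $\gamma$ for every $t\leq r-1$.

For each $P$ in the support of $\nu$ with $k\leq|P|\leq\gamma N$, choose a subspace
$P^{\flat}\subseteq P$ which maximizes $2^{-\dim P^{\flat}}|P^{\flat}|$. Then
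$|P^{\flat}|\geq 2^{-r}|P|$, and a proper subspace of $P^{\flat}$ contains at most
$|P^{\flat}|/2$ elements of $E$. Therefore, if $t=\dim P^{\flat}$, there are at least
$(|P^{\flat}|/2)^t$ ordered bases of $P^{\flat}$ in $E^t$. Let $\cP_t$ be the set of
subspaces of dimension $t$ that arise in this way. By Lemma~\ref{tuples},
$$\sum_{S\in\cP_t}|S|^t\leq 2^t\delta''N^t.$$

Let $D=\lfloor\delta'N\rfloor$. For $S\in\cP_t$, the requirement $\ord_S(g)\geq|S|$ on a
form $g$ of degree $D$ says, in a suitable basis, that $g$ contains no monomial of degree
$<|S|$ in the first $t$ variables. This amounts to at most $|S|^t(D+1)^{r-1-t}$ linear
conditions. Since $N<(D+1)/\delta'$, the total number of conditions is at most
$$(D+1)^{r-1}\delta''\sum_{t=1}^{r-1}(2/\delta')^t<\frac{(D+1)^{r-1}}{(r-1)!}
\leq\dim\Sym^D(Q).$$
Hence some nonzero $g\in\Sym^D(Q)$ satisfies all of them. We have
$\ord_P(g)\geq\ord_{P^{\flat}}(g)\geq 2^{-r}|P|$ for every $P$ under consideration, so
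by (\ref{W1}) the sum in the statement is at most $2^rD\leq\delta N$.
\end{proof}

The next lemma bounds the size of a separated configuration \emph{linearly} in the mass.
The sampling step in its proof is Dudley's packing argument \cite{Dud}.

\begin{lemma}\label{separated}
For every $r$ there is a constant $c_1$ with the following property. Let $\dim Q\leq r$
and let $\nu$ be a weight of degree $\epsilon>0$ for $(Q,E)$. If
$\rho(e,e')\geq\epsilon/r$ for all distinct $e,e'\in E$, then
$$\epsilon\cdot\#E\leq c_1(\epsilon+\|\nu\|).$$
\end{lemma}

\begin{proof}
After rescaling, we may assume that $\epsilon=1$. Put $N=\#E$ and let $k,\gamma$ be given
by Lemma~\ref{middle} for $\delta=1/(4r)$. Call $P$ \emph{large} if $|P|>\gamma N$. By
(\ref{count}), the large subspaces have total mass at most $1/\gamma$. Let $E'$ be the
set of those $e\in E$ for which the subspaces that contain $e$ and are not large have
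mass $<1/(2r)$.

We claim that $N'=\#E'$ is bounded by a constant $N_0$ depending only on $r$. We may
assume that $N'\geq 2$. For distinct $e,e'\in E'$, the large subspaces containing $e$
but not $e'$ have mass $>1/(2r)$. Let $M=\lceil(4r/\gamma)\log N'\rceil$ and choose large
subspaces $P_1,\ldots,P_M$ independently at random, with probabilities proportional to
$\nu$. The probability that two given elements of $E'$ lie in exactly the same $P_a$ is
at most $\exp(-M\gamma/(2r))\leq(N')^{-2}$. Hence for some choice the sets
$\{a\mid e\in P_a\}$, with $e\in E'$, are distinct. Each of these sets is determined by
the intersection of the corresponding $P_a$, and this is already the intersection of at
most $r$ of them. Therefore $N'\leq(M+1)^r$, which proves the claim.

Summing over $E\setminus E'$ and using Lemma~\ref{middle}, we obtain
$$\frac{N-N_0}{2r}\leq\sum_{|P|\leq\gamma N}\nu(P)\,|P|\leq k\|\nu\|+\frac{N}{4r}.$$
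Thus $N\leq 4rk\|\nu\|+2N_0$.
\end{proof}

We turn to the pairs that are not separated. The second half of the next proof is a case
of Lov\'asz's theorem on general hyperplane sections of a family of subspaces \cite{Lov};
we include a short argument for it.

\begin{lemma}\label{close}
Let $2\leq m=\dim Q\leq r$ and let $\nu$ be a weight of degree $\epsilon>0$ for $(Q,E)$.
There are subspaces $Q_1,\ldots,Q_t$ of dimension at least two, spanned by elements of
$E$, such that $\sum_j(\dim Q_j-1)\leq m-2$ and such that every pair of distinct
$e,e'\in E$ with $\rho(e,e')<\epsilon/r$ is contained in some $Q_j$.
\end{lemma}

\begin{proof}
Call such pairs \emph{close}. Let $\KK$ be the fraction field of $\Sym(Q)$ and let
$x\colon\KK\otimes Q\to\KK$ be the $\KK$-linear map given by multiplication. To a close
pair $p=\{e,e'\}$ we associate the vector
$$v_p=e'\otimes e-e\otimes e'\in\ker(x).$$
Let $K$ be the $\KK$-span of these vectors.

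We show first that $\dim K\leq m-2$. Otherwise there are close pairs $p_1,\ldots,p_{m-1}$
whose vectors form a basis of $\ker(x)$. Hence there is a nonzero $J\in\KK$ such that
$$\det(v_{p_1},\ldots,v_{p_{m-1}},1\otimes w)=Jw\quad\text{for all }w\in Q.$$
The left-hand side is a form of degree $m-1$. Taking two independent vectors $w$, we see
that $J$ is a form of degree $m-2$. Given $P\subsetneq Q$, take $w\notin P$, so that
$\ord_P(w)=0$. If $p_a\subset P$, then all coordinates of $v_{p_a}$ lie in $P$. Therefore
$\ord_P(J)\geq\#\{a\mid p_a\subset P\}$, and (\ref{W1}) gives
$$\epsilon(m-2)\geq\sum_{a=1}^{m-1}\bigl(\epsilon-\rho(p_a)\bigr)>\epsilon(m-1)-\epsilon,$$
a contradiction.

For a nonzero subspace $S\subseteq Q$ put $S^{\circ}=(\KK\otimes S)\cap\ker(x)$, which has
dimension $\dim S-1$. Consider families $Q_1,\ldots,Q_t$ of subspaces of dimension at least
two, spanned by elements of $E$, such that every close pair lies in some $Q_j$ and
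$Q_j^{\circ}\subseteq K$ for all $j$. The planes spanned by the close pairs form such a
family. Choose one with $t$ minimal. It is enough to show that the sum of the
$Q_j^{\circ}$ is direct.

If it is not, we may assume that $Q_1^{\circ},\ldots,Q_s^{\circ}$ is a minimal subfamily
whose sum is not direct. Then $s\geq 2$, and there are $u_j\in Q_j^{\circ}$ with
$\sum_{j=1}^su_j=0$, any $s-1$ of which are independent. Choose $b_j\in\KK\otimes Q_j$
with $x(b_j)=1$. An element $y\in Q^*$ defines a derivation $\partial_y$ of $\KK$, which
acts on $\KK\otimes Q$ through the first factor. Differentiating $x(u_j)=0$ gives
$x(\partial_yu_j)=-y(u_j)$, hence
$$\partial_yu_j+y(u_j)b_j\in Q_j^{\circ}\subseteq K.$$
Since $\sum_j\partial_yu_j=0$, we deduce that $\sum_jy(u_j)b_j\in K$. By linearity this
holds for all $y\in\KK\otimes Q^*$, and then $(y(u_j))_j$ runs over all vectors in $\KK^s$
with sum zero. Thus $b_i-b_j\in K$ for $i,j\leq s$, and it follows that
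$(Q_1+\ldots+Q_s)^{\circ}\subseteq K$. Replacing $Q_1,\ldots,Q_s$ by their sum
contradicts the minimality of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SG}]
The main point is to bound the mass of $\nu$. We claim that for $1\leq m\leq r$ there are
constants $a_m$ and $b_m$ such that every weight $\nu$ of degree $\epsilon$ on a space of
dimension at most $m$ satisfies
\begin{equation}\label{tail}
\nu\{P\mid |P|\geq k\}\leq a_m\epsilon+\frac{b_m}{k}(\epsilon+\|\nu\|)
\quad\text{for every real }k>0.
\end{equation}
For $m=1$ there are no nonzero proper subspaces, and we take $a_1=b_1=0$. Let $m\geq 2$.
If $\epsilon=0$, then the left-hand side vanishes by (\ref{W2}). Suppose that $\epsilon>0$
and that the space has dimension $m$. Let $Q_1,\ldots,Q_t$ be given by Lemma~\ref{close},
so that $t\leq m-2$ and $\dim Q_j\leq m-1$, and put $E_0=E\setminus\bigcup_jQ_j$.
Lemma~\ref{separated} applies to $E_0$ and gives
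\begin{equation}\label{E0}
\epsilon\cdot\#E_0\leq c_1(\epsilon+\|\nu\|).
\end{equation}

If $|P|\geq k$, then $P$ contains at least $k/r$ elements of $E_0$, or at least $k/r$
elements of some $E\cap Q_j$. By (\ref{count}) for $E_0$ and by (\ref{E0}), the subspaces
of the first kind have mass at most $rc_1(\epsilon+\|\nu\|)/k$. Now fix $j$. The subspaces
containing $Q_j$ have mass at most $\epsilon$. By induction, applied to the restriction of
$\nu$ to $Q_j$, the other subspaces that contain at least $k/r$ elements of $E\cap Q_j$
have mass at most
$$a_{m-1}\epsilon+\frac{rb_{m-1}}{k}(\epsilon+\|\nu\|).$$
This proves (\ref{tail}) with $a_m=r(1+a_{m-1})$ and $b_m=rc_1+r^2b_{m-1}$.

Choose an integer $c\geq\max\{1,\,2b_r,\,c_1(2a_r+2)\}$, and let $\nu$ be as in the theorem.
Taking $k=c$ in (\ref{tail}) gives
$$\|\nu\|\leq a_r+\frac{1+\|\nu\|}{2},$$
that is, $\|\nu\|\leq 2a_r+1$. By (\ref{E0}), the subspaces provided by Lemma~\ref{close}
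contain all but at most $c_1(2a_r+2)\leq c$ elements of $E$.
\end{proof}

In low dimension we can get rid of the exceptional elements. We say that $P$ is
\emph{connected} if it is spanned by $P\cap E$ and if this set cannot be split into two
nonempty parts whose spans meet only in $0$.

\begin{proposition}\label{low}
There is an absolute constant $c'$ with the following property. Suppose that $\dim Q=4$,
that $E$ spans $Q$, and that $\nu$ is a weight of degree $1$ supported on connected
subspaces $P$ with $|P|>c'$. Then $E$ is contained in the union of two planes.
\end{proposition}

\begin{proof}
Let $c$ be a constant for which Theorem~\ref{SG} holds with $r=3$ and with $r=4$, and put
$c'=3c+1$.

Note first that a configuration spanning a space of dimension three has no weight of
positive degree supported on subspaces with more than $c+1$ elements. Indeed,
Theorem~\ref{SG} would give a plane containing all but at most $c$ elements. A proper
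subspace through an element outside this plane contains at most $c+1$ elements, which
contradicts (\ref{W2}).

Next, no proper subspace $Q'$ of $Q$ contains all but $2c$ elements of $E$. To see this,
we may assume that $Q'$ has dimension three and is spanned by elements of $E$. Every $P$
in the support of $\nu$ has $|P\cap Q'|>c+1$, so by the previous paragraph the restriction
of $\nu$ to $Q'$ has degree zero. Hence $\nu$ is supported on $Q'$ alone, and (\ref{W2})
fails for the elements of $E\setminus Q'$.

Theorem~\ref{SG} therefore gives two planes with $Q=Q_1\oplus Q_2$ such that
$E_0=E\setminus(Q_1\cup Q_2)$ has at most $c$ elements. Since $c'\geq c+2$, every $P$ in
the support of $\nu$ contains $Q_1$ or $Q_2$. Suppose that there is $e\in E_0$. By
(\ref{W2}) and symmetry, we may assume that $P=Q_2+\langle e\rangle$ has positive weight.
Applying (\ref{W1}) to a nonzero vector in $P\cap Q_1$, we see that the subspaces
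containing $Q_1$ have mass $<1$. By (\ref{W2}), for every $h\in E\cap Q_1$ the subspace
$Q_2+\langle h\rangle$ must then have positive weight. Being connected, it contains an
element of $E_0$. Two such subspaces meet in $Q_2$, so $|Q_1|\leq\#E_0\leq c$. But now
$Q_2$ contains all but $2c$ elements, a contradiction. Hence $E_0$ is empty.
\end{proof}

\section{Proof of the main results}

We first recall some standard constructions. A flat $W$ is \emph{dense} if the span of
the $h_i$ that vanish on $W$ is a connected subspace of $V^*$. In particular, each $H_i$
is dense. Let $\pi\colon X\to\PP(V)$ be obtained by blowing up the strict transforms of
the spaces $\PP(W)$, for $W\neq 0$ dense, in order of increasing dimension. This is a log
resolution of the arrangement (see \cite{DP} and \cite{STV}). Its boundary is a simple
normal crossing divisor $D=\sum_WD_W$, with one component for each such $W$. For a
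nonzero form $g$ on $V$, the coefficient of $D_W$ in $\pi^*{\rm div}(g)$ is the order of
vanishing of $g$ along $W$.

Let $\alpha_1,\ldots,\alpha_d$ be positive rational numbers whose sum $k$ is an integer,
and put $\alpha_W=\sum_{H_i\supseteq W}\alpha_i$. If $m$ is a common denominator, then
taking an $m$th root of $\prod_ih_i^{m\alpha_i}$ defines a cyclic \'etale cover
$U_{\alpha}$ of $X\setminus D$. For $j\in\ZZ$ consider the line bundle
\begin{equation}\label{Mj}
\cM_j=\pi^*\cO(jk)\otimes\cO_X\Bigl(-\sum_W\lfloor j\alpha_W\rfloor D_W\Bigr)
\equiv\sum_W\{j\alpha_W\}D_W,
\end{equation}
where $\{\,\cdot\,\}$ is the fractional part and $\equiv$ is numerical equivalence. Let
$Y$ be an equivariant smooth projective compactification of $U_{\alpha}$ over $X$, with
simple normal crossing boundary $B$. For a suitable generator $\chi$ of the character
group of the cover, we have
\begin{equation}\label{eigen}
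\Gr_F^aH^{a+b}(U_{\alpha})_{\chi^j}=H^b\bigl(Y,\Omega_Y^a(\log B)\bigr)_{\chi^j}
\simeq H^b\bigl(X,\Omega_X^a(\log D)\otimes\cM_j^{-1}\bigr)
\end{equation}
(see \cite[\S 3]{EV}). We will also use the Bogomolov--Sommese theorem
\cite[Corollary~6.9]{EV}: if $\cM$ is a line bundle on a smooth projective variety with a
simple normal crossing divisor $D$, then $H^0(\Omega^a(\log D)\otimes\cM^{-1})=0$ whenever
$a$ is smaller than the Iitaka dimension of $\cM$.

Suppose now that $\cA$ has rank at least $q+2$, where $q\geq 1$. Let $V'\subseteq V$ be a
general subspace of dimension $q+2$, let $Q=(V')^*$, and let $E\subset Q$ be the
configuration formed by the restrictions of the $h_i$. It spans $Q$. To a flat $W$ with
$r(W)\leq q+1$ we associate the span $P_W$ of the restrictions of those $h_i$ that vanish
on $W$. This gives a bijection onto the set of nonzero proper subspaces of $Q$ spanned by
elements of $E$. We have $\dim P_W=r(W)$ and $|P_W|=s(W)$, and $P_W$ is connected if and
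only if $W$ is dense.

\begin{proposition}\label{weight}
With this notation, let $\cM$ be a line bundle on $X$ which is numerically equivalent to
an effective $\QQ$-divisor $\Delta$ supported on $D$. If
$$H^0\bigl(X,\Omega_X^q(\log D)\otimes\cM^{-1}\bigr)\neq 0,$$
then there is a weight of degree $1$ for $(Q,E)$ supported on subspaces $P_W$ such that
$W$ is dense and $D_W\not\subseteq\Supp\Delta$.
\end{proposition}

\begin{proof}
Since $V'$ is general, $\pi^{-1}(\PP(V'))$ is transversal to $D$ and is the log resolution
associated to the arrangement induced on $V'$. A nonzero $q$-form has nonzero restriction
to a general linear subspace of dimension $q+1$. We may therefore assume that $V=V'$, so
that $\dim X=q+1$.

By the Bogomolov--Sommese theorem, $\Delta$ is not big. The big cone is the interior of
the pseudo-effective cone in $N^1(X)_{\RR}$ (see \cite[Theorem~2.2.26]{Laz}), hence
$\Delta$ lies on the boundary of the latter. It follows that there is a nonzero linear
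function $\eta$ on $N^1(X)_{\RR}$ which is nonnegative on effective divisors and vanishes
on $\Delta$. Since $\pi^*\cO(1)$ is big, we may normalize $\eta$ so that
$\eta(\pi^*\cO(1))=1$.

Put $\nu(P_W)=\eta(D_W)$ for every dense $W\neq 0$, and let $\nu$ vanish on all other
subspaces. Note that $\eta(D_W)=0$ if $D_W\subseteq\Supp\Delta$. For every nonzero form
$g$, the divisor
$$\pi^*{\rm div}(g)-\sum_W\ord_{P_W}(g)D_W$$
is effective, and it is zero when $g=h_i$. Applying $\eta$ gives (\ref{W1}) and (\ref{W2}).
\end{proof}

We can now prove the general form of our vanishing theorem.

\begin{theorem}\label{general}
For every $q\geq 1$ there is an integer $c=c(q)$ with the following property. Suppose that
$\alpha_W\notin\ZZ$ for every dense flat $W$ with $r(W)\leq q+1$ and $s(W)\leq c$, and that
one of the following conditions holds:
\begin{enumerate}
\item[(a)] $\cA$ is not $(q,c)$-degenerate;
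\item[(b)] $q=2$, the rank of $\cA$ is at least four, and $\cA$ is not a union of two pencils.
\end{enumerate}
Then $\Gr_F^qH^q(U_{\alpha})_{\chi}=\Gr_F^0H^q(U_{\alpha})_{\chi}=0$, and
\begin{equation}\label{critical}
H^{n-1-q}\Bigl(\PP(V),\,\cI\bigl(\textstyle\sum_i\alpha_i\PP(H_i)\bigr)\otimes\cO(k-n)\Bigr)=0.
\end{equation}
\end{theorem}

\begin{proof}
Take $c$ at least as large as the constant in Theorem~\ref{SG} for $r=q+2$ and the constant
in Proposition~\ref{low}. An arrangement of rank at most $q+1$ is $(q,c)$-degenerate, so in
both cases the rank of $\cA$ is at least $q+2$.

We claim that
\begin{equation}\label{noforms}
H^0\bigl(X,\Omega_X^q(\log D)\otimes\cM_j^{-1}\bigr)=0\quad\text{for }j=\pm1.
\end{equation}
Otherwise, Proposition~\ref{weight} and (\ref{Mj}) give a weight of degree $1$ supported on
subspaces $P_W$ with $W$ dense and $\alpha_W\in\ZZ$. By hypothesis, each of them has
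$|P_W|=s(W)>c$. In case (a), the subspaces $Q_j$ given by Theorem~\ref{SG} are of the form
$P_{W_j}$, and the flats $W_j$ show that $\cA$ is $(q,c)$-degenerate. In case (b),
Proposition~\ref{low} shows that $\cA$ is a union of two pencils. Either way we have a
contradiction.

By (\ref{eigen}), the case $j=1$ of (\ref{noforms}) says that
$\Gr_F^qH^q(U_{\alpha})_{\chi}=0$. By Hodge symmetry on $Y$, the space
$\Gr_F^0H^q(U_{\alpha})_{\chi}=H^q(Y,\cO_Y)_{\chi}$ is conjugate to
$$H^0(Y,\Omega_Y^q)_{\chi^{-1}}\subseteq H^0\bigl(Y,\Omega_Y^q(\log B)\bigr)_{\chi^{-1}},$$
which vanishes by the case $j=-1$. Thus $H^q(X,\cM_1^{-1})=0$.

Finally, by the definition of multiplier ideals, the sheaf in (\ref{critical}) is
$\pi_*(\omega_X\otimes\cM_1)$. The higher direct images of $\omega_X\otimes\cM_1$ are zero
by local vanishing \cite[Theorem~9.4.1]{Laz}. Hence the group in (\ref{critical}) is
$H^{n-1-q}(X,\omega_X\otimes\cM_1)$, which is Serre dual to $H^q(X,\cM_1^{-1})$.
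\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{nadel}]
Let $\lambda>0$ have denominator $>c$, with $\lambda d\in\ZZ$, and take $\alpha_i=\lambda$
for all $i$. Then $\alpha_W=\lambda s(W)$ is not an integer when $s(W)\leq c$, so
Theorem~\ref{general} applies. This gives the corollary. The Milnor fiber is the cover
associated to $(1/d,\ldots,1/d)$. By (\ref{eigen}), the Hodge pieces of its $j$th
eigenspace are those of $H^q(U_{\alpha})_{\chi}$ for $\lambda=j/d$, and the order of the
corresponding eigenvalue is the denominator of $j/d$. This gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $c=c(2)$. The sum of the eigenspaces in $H^2(F_f,\CC)$ for the eigenvalues of order
$>c$ is the complexification of a mixed Hodge substructure $H\subseteq H^2(F_f,\QQ)$. As in
the previous proof, case (b) of Theorem~\ref{general} gives $\Gr_F^0H_{\CC}=\Gr_F^2H_{\CC}=0$.
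By the symmetry of Hodge numbers, $H$ is pure of type $(1,1)$. In particular, it lies in the
weight two part of $H^2(F_f,\QQ)$, which is the image of $H^2(Y,\QQ)$ for a smooth projective
compactification $Y$. Since polarizable Hodge structures are semisimple, every element of $H$
lifts to a rational class of type $(1,1)$ on $Y$. We conclude by the Lefschetz theorem on
$(1,1)$-classes.
\end{proof}

\section{Monodromy eigenvalues of hyperplane arrangements}

Theorem~\ref{main} remains true when $c(q)$ is increased, so we assume from now on that
$c(q)$ is nondecreasing in $q$. We begin with a version whose hypothesis does not involve
this constant.

\begin{corollary}\label{density}
Let $0<\delta\leq 1$ and suppose that
$$s(W)\leq(1-\delta)\,\frac{r(W)-1}{q}\,d$$
for every flat with $2\leq r(W)\leq q+1$. Then every monodromy eigenvalue on
$\Gr_F^0H^q(F_f)$ and on $\Gr_F^qH^q(F_f)$ has order at most $c(q)/\delta$.
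\end{corollary}

\begin{proof}
By Theorem~\ref{main}, we may assume that $\cA$ is $(q,c(q))$-degenerate. At most
$(1-\delta)d$ hyperplanes contain one of the flats in (\ref{degenerate}), hence
$\delta d\leq c(q)$. The order of every eigenvalue divides $d$.
\end{proof}

When Corollary~\ref{nadel} applies for all $q$, the cohomology in the critical degree is
determined by the combinatorics.

\begin{corollary}\label{combinatorial}
Let $n\geq 3$ and $c=c(n-2)$, and suppose that $\cA$ is not $(n-2,c)$-degenerate. If
$\lambda>0$ has denominator $>c$ and $\lambda d\in\ZZ$, then
$\cI(f^{\lambda})\otimes\cO(\lambda d-n)$ has no higher cohomology, and the dimension of its
space of sections depends only on $n$, $\lambda$ and the intersection lattice.
\end{corollary}

\begin{proof}
The groups $H^i$ with $1\leq i\leq n-2$ vanish by Corollary~\ref{nadel}. The group $H^{n-1}$
is dual to $H^0(X,\cM_1^{-1})$, which is zero because $\cM_1$ is numerically equivalent to a
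nonzero effective $\QQ$-divisor. The dimension of $H^0$ is therefore the Euler characteristic
of $\omega_X\otimes\cM_1$. As in \cite{BS}, this is combinatorial by the Riemann--Roch theorem
and the description of the cohomology ring of $X$ in \cite{DP}.
\end{proof}

The following examples show that none of the restrictions in Theorem~\ref{main} can be dropped.
In the first two we use the fact that a rational form is regular on a smooth projective model
if this holds after pulling back by a generically finite dominant map.

\begin{example}\label{ex1}
The bound in (\ref{degenerate}) is optimal. Let $m\geq 3$ and
$$f=\prod_{j=1}^q(x_j^m-y_j^m).$$
The form $d\xi/w^{m-1}$ is regular on the smooth projective model of the curve $w^m=\xi^m-1$.
On $F_f$, the product of the functions $(x_j/y_j)^m-1$ is the $m$th power of
$(y_1\cdots y_q)^{-1}$. Hence on a finite cover of $F_f$, the form
$$(y_1\cdots y_q)^{m-1}\,d(x_1/y_1)\wedge\ldots\wedge d(x_q/y_q)$$
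is a product of pull-backs of $d\xi/w^{m-1}$. It is therefore regular on a smooth projective
model of $F_f$, and its eigenvalue has order $m$. A flat $W$ of codimension at least two lies
on at most $m(r(W)-1)$ hyperplanes, so for $m>c$ the arrangement is not $(q-1,c)$-degenerate.
For $q=2$ we obtain the exception in Theorem~\ref{two}.
\end{example}

\begin{example}\label{ex2}
For $q=3$ exceptional hyperplanes do occur, and eigenvalues of large order appear even for
indecomposable arrangements. Let $m\geq 5$ and consider in $\CC^5$ the arrangement of $2m$
hyperplanes defined by
$$f=xyz(x-y)(x-z)(y-z)\bigl(u^{m-3}-x^{m-3}\bigr)\bigl(v^{m-3}-(y-z)^{m-3}\bigr).$$
Put
$$\xi_0=\frac{y(x-z)}{x(y-z)},\qquad\xi_1=\frac ux,\qquad\xi_2=\frac{v}{y-z}.$$
Since $\xi_0-1=z(x-y)/(x(y-z))$, on $F_f$ we have
$$\xi_0(\xi_0-1)\,(\xi_1^{m-3}-1)\,(\xi_2^{m-3}-1)=\bigl(x(y-z)\bigr)^{-m}.$$
If $g$ is a polynomial of degree at least two with simple roots, then $d\xi/w^{m-1}$ is regular
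on the smooth projective model of $w^m=g(\xi)$. As in the previous example, it follows that
$$\bigl(x(y-z)\bigr)^{m-1}\,d\xi_0\wedge d\xi_1\wedge d\xi_2$$
is a nonzero regular $3$-form on a smooth projective model of the fourfold $F_f$. Its eigenvalue
has order $m$.

The arrangement is indecomposable of rank five, so its hyperplanes are not covered by one flat of
codimension at most four, nor by two flats whose codimensions add up to at most five. Two of its
flats of codimension two lie on $m-2$ hyperplanes each, and all the others lie on at most three.
Three such flats thus account for at most $2m-1$ hyperplanes. Therefore $\cA$ is not
$(3,0)$-degenerate.
\end{example}

\begin{example}\label{ex3}
The divisor classes in Theorem~\ref{two} do occur, so Theorem~\ref{main} does not extend to the
intermediate Hodge pieces. Let $m\geq 3$ and
$$f=(x_1^m-z^m)(x_2^m-z^m)(x_3^m-z^m).$$
Flats satisfying (\ref{degenerate}) with $q=2$ account for at most $2m$ hyperplanes, so $\cA$ is
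not $(2,c)$-degenerate for $m>c$. The divisor $Z=F_f\cap(z=0)$ is defined by $(x_1x_2x_3)^m=1$.
It has $m$ disjoint smooth components, which the monodromy permutes transitively. Hence
$H^0(Z)_{\zeta}\neq 0$ if $\zeta$ has order $m$. On the other hand, $F_f\setminus Z$ is a cyclic
cover of a product of three punctured lines, and its $\zeta$-eigenspace is the cohomology of an
exterior product of three nontrivial local systems of rank one. By the K\"unneth formula,
$H^1(F_f\setminus Z)_{\zeta}=0$. The Gysin sequence now shows that $H^0(Z)_{\zeta}$ injects into
$H^2(F_f)_{\zeta}$.
\end{example}

\begin{question}
What is the smallest constant for which Theorem~\ref{two} holds? More generally, can $c(q)$ be
taken to grow polynomially in $q$?
\end{question}

\end{document}
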